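# Sharp asymptotics for induced trees in triangle-free and $K_r$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected triangle-free graph on $n$ vertices contains an induced tree on $(2-o(1))\sqrt n$ vertices. The constant 2 is best possible. The previous best constant was $\sqrt2$, even for bipartite graphs. We also prove that, for fixed $r\ge4$, every connected $K_r$-free graph on $n$ vertices contains an induced tree on $2\log_{r-2}n-O_r(1)$ vertices, which is best possible up to the additive constant.

## 1. Introduction

Let $t(G)$ be the maximum number of vertices of an induced tree in $G$. Let $t_r(n)$ be the minimum of $t(G)$ over connected $K_r$-free graphs on $n$ vertices, and let $t_B(n)$ be the minimum over connected bipartite graphs. Erdős, Saks and Sós [3] posed the problem of estimating $t_r(n)$, and Pultr asked about $t_B(n)$ (see [6]).

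**Previous results.** Matoušek and Šámal [6] proved
$$e^{c\sqrt{\log n}}\le t_3(n)\le t_B(n)<2\sqrt n+1,$$
where the upper bound comes from a blow-up of a path. Fox, Loh and Sudakov [5] proved $t_3(n)\ge\sqrt n$ and left open the right constant in front of $\sqrt n$. The best lower bound known to us is due to Pfender [7]:
$$t_3(n)\ge\left\lceil\tfrac12\bigl(1+\sqrt{8n-7}\bigr)\right\rceil=(\sqrt2+o(1))\sqrt n .$$
Both [5] and [7] find a tree through a prescribed vertex. Pfender's bound is exact for that rooted problem, so that approach cannot give more.

For $r\ge4$, the best bounds known to us are
$$\frac{\log n}{4\log r}\le t_r(n)\le 2\log_{r-2}n+O(1).$$
The lower bound is from [5] and the construction is from [3].

**New results.** We determine the asymptotics of $t_B(n)$ and of $t_r(n)$ for every fixed $r\ge3$.

**Theorem 1.** Both $t_3(n)$ and $t_B(n)$ equal $(2+o(1))\sqrt n$. More precisely,
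$$t_3(n)\ge\bigl(2-O((\log n)^{-1/26})\bigr)\sqrt n,\qquad t_B(n)\ge\bigl(2-O(n^{-1/78})\bigr)\sqrt n .$$

**Theorem 2.** For every fixed $r\ge4$, we have $t_r(n)=2\log_{r-2}n+O_r(1)$.

We have not optimized the error terms in Theorem 1, and we do not determine the exact value of $t_3(n)$.

**Outline of the proof of Theorem 1.** With $k=t(G)$, we must show $n\le(1/4+o(1))k^2$. There are three steps.

1. We delete $o(n)$ vertices so that the graph stays connected and each block lies in a ball of radius $o(k)$ (Section 3).
2. We show that any $O(k)$ vertices in such a ball have only $o(k^2)$ neighbours in total (Section 4).
3. We improve the rooted bound by a factor of up to two when the root lies in a block with this property (Section 5).

We then apply the improved rooted bound to a central block (Section 6). Theorem 2 is proved separately in Section 7.

## 2. Preliminaries

We identify vertex sets with the subgraphs they induce. We write $N(F)=\bigcup_{c\in F}N(c)$, and $B(v,\rho)$ for the set of vertices at distance at most $\rho$ from $v$ in $G$. A *block* is a maximal connected subgraph with no cut vertex of its own.

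A pair $(v,U)$ is *rooted* if $v\notin U$ and $U\cup\{v\}$ is connected. A *tree for* $(v,U)$ is an induced tree $T$ with $v\in T\subseteq U\cup\{v\}$. Let $\tau(v,U)$ be the maximum of $|T|-1$ over such trees. We often use the following immediate fact.

**Gluing.** Let $(v,U)$ be rooted and let $A'\subseteq N(v)\cap U$ be independent. Let $U_1,\dots,U_p$ be disjoint unions of components of $U\setminus N(v)$. Suppose that $a_j$ is the only vertex of $A'$ with a neighbour in $U_j$, and that $T_j$ is a tree for the rooted pair $(a_j,U_j)$. The $a_j$ need not be distinct. Then $\{v\}\cup A'\cup\bigcup_jT_j$ is a tree for $(v,U)$.

We use four published results.

**(P)** (Pfender [7, Theorem 1].) Every rooted pair in a triangle-free graph satisfies $|U|\le\tau(\tau+1)/2$, where $\tau=\tau(v,U)$.

**(FLS)** (Fox, Loh and Sudakov [5, Lemma 1].) Consider a bipartite graph with sides $A$ and $B$, in which each $i\in B$ has a neighbour and a weight $w_i\ge0$. There are $A'\subseteq A$ and $B'\subseteq B$ such that each vertex of $B'$ has exactly one neighbour in $A'$, and $\sum_{i\in B'}\sqrt{w_i}\ge(\sum_{i\in B}w_i)^{1/2}$.

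**(AKS)** (Ajtai, Komlós and Szemerédi [1].) A triangle-free graph with no independent set of size $k$ has $O(k^2/\log k)$ vertices.

**(ES)** (Erdős and Szekeres [4].) A $K_a$-free graph with no independent set of size $b$ has fewer than $\binom{a+b-2}{a-1}$ vertices.

Our first lemma is the induction of [5], carried out with weights.

**Lemma 3.** A connected triangle-free graph with vertex weights $x(u)\ge0$ has an induced tree of weight at least $(\sum_ux(u)^2)^{1/2}$.

*Proof.* It suffices to show that every rooted pair $(v,U)$ has a tree whose vertices in $U$ have total weight at least $(\sum_{u\in U}x(u)^2)^{1/2}$. We use induction on $|U|$, the case $U=\emptyset$ being trivial.

Let $A=N(v)\cap U$, and form the other side $B$ of a bipartite graph as follows. Each component $C$ of $U\setminus A$ gives a vertex of weight $\sum_{u\in C}x(u)^2$, joined to the neighbours of $C$ in $A$. Each $a\in A$ gives a vertex of weight $x(a)^2$, joined only to $a$.

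Take $A',B'$ from (FLS). Apply induction to each component in $B'$, rooted at its unique neighbour in $A'$, and glue. ∎

**Conventions for Sections 3–6.** The graph $G$ is connected and triangle-free, with $n$ vertices, and $n$ is large. Put
$$k=t(G),\qquad R=\lceil2k^{2/3}\rceil .$$
By (P), $k\ge\sqrt n$. Closed neighbourhoods induce stars, so they have at most $k$ vertices. All implied constants in these sections are absolute.

## 3. Confining the blocks to small balls

The next proof selects a cheap distance layer by averaging, in the spirit of Baker's layering technique [2]. We also have to preserve connectivity.

**Lemma 4.** The graph $G$ has a connected induced subgraph $G'$ with at least $(1-k^{-1/3})n$ vertices, each block of which lies in a ball of radius $3R$ in $G$.

*Proof.* We prove the following statement by induction on $|U|$.

> For every rooted pair $(v,U)$ there is $U'\subseteq U$ such that $(v,U')$ is rooted, each block of $U'\cup\{v\}$ lies in a ball of radius $3R$ in $G$, and $|U\setminus U'|\le2\tau(v,U)|U|/R^2$.

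The lemma follows on taking $U=V(G)\setminus\{v\}$.

Let $H=G[U\cup\{v\}]$, and let $B_i$ be the ball of radius $i$ about $v$ **in $H$**. If $B_{3R}=V(H)$, take $U'=U$. Otherwise, for $i\le2R$, call a component of $H-B_i$ *deep* if it has a vertex outside $B_{3R}$. Let $m_i$ be the number of deep components and $Y_i$ their union.

Each deep component of $H-B_i$ lies in a deep component of $H-B_{i-1}$, and each of the latter contains at least one of the former. In particular, $m_i$ is nondecreasing.

*There are few deep components.* In each deep component of $H-B_{2R}$, choose a path $u_0,\dots,u_R$ with $u_j$ at distance $2R+1+j$ from $v$. Apply Lemma 3 to $B_{2R}$ together with all the vertices $u_0$, giving the latter weight 1 and all other vertices weight 0. We get an induced tree containing at least $\sqrt{m_{2R}}$ of the vertices $u_0$. Appending their paths keeps it an induced tree. Hence
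$$m_{2R}\le k^2/R^2\le R/2 .$$
So at least $R/2$ indices $i\in\{R+1,\dots,2R\}$ satisfy $m_i=m_{i-1}$.

*Choosing a layer.* For $R<i\le2R$, let $S_i$ be the set of vertices of $H-Y_i$ with a neighbour in $Y_i$. These vertices are at distance exactly $i$ from $v$. Let $X_i$ be the component of $H-(Y_i\cup S_i)$ containing $v$, so that $B_{i-1}\subseteq X_i\subseteq B_{3R}$. Put
$$L_i=V(H)\setminus(X_i\cup Y_i)\subseteq U.$$

The graph $H-Y_i$ is connected, because it consists of $B_i$ and some components of $H-B_i$. For $j>i$ we have $Y_j\cup S_j\subseteq Y_i$. It follows that $L_i\subseteq V(H)\setminus Y_i\subseteq X_j$, so the sets $L_i$ are pairwise disjoint. We may therefore fix $i\in\{R+1,\dots,2R\}$ with
$$m_i=m_{i-1},\qquad |L_i|\le2|U|/R .$$

*Recursion.* Let $C_1,\dots,C_{m_i}$ be the deep components of $H-B_i$. For each $j$, choose $s_j\in S_i$ with a neighbour in $C_j$. The sets $C_j\cup\{s_j\}$ are connected and avoid $B_{i-1}$. As $m_i=m_{i-1}$, they lie in distinct components of $H-B_{i-1}$. So they are disjoint, with no edges between them.

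A shortest $v$–$s_j$ path in $H$ has $i$ edges, and $s_j$ is its only vertex with a neighbour in $C_j$. Thus $\tau(s_j,C_j)\le\tau(v,U)-R$. Apply induction to $(s_j,C_j)$ to obtain $C_j'$, and put
$$U'=(X_i\setminus\{v\})\cup\bigcup_j\bigl(C_j'\cup\{s_j\}\bigr).$$

The pair $(v,U')$ is rooted, since each $s_j$ has a neighbour in $B_{i-1}$. Within $U'\cup\{v\}$, every edge leaving $C_j'$ ends at $s_j$. So each block is either a block of some $C_j'\cup\{s_j\}$ or is contained in $X_i\cup S_i\subseteq B(v,3R)$. Finally,
$$|U\setminus U'|\le\frac{2|U|}R+\frac{2(\tau(v,U)-R)|U|}{R^2}=\frac{2\tau(v,U)|U|}{R^2}.\qquad∎$$

## 4. Neighbourhoods of subsets of a small ball

Put
$$\kappa=(3R+1)k+\max_v|B(v,2)| .$$
The sampling argument in the next proof is standard; see [5, Section 3].

**Lemma 5.** We have $\kappa=O(k^2/\sqrt{\log k})$. If $G$ is bipartite, then $\kappa=O(k^{5/3})$.

*Proof.* Fix $v$ and an integer $d\ge2$. Let $A=N(v)$, and let $D$ be the set of vertices at distance exactly 2 from $v$. There are at most $k^2$ edges between $A$ and $D$. So at most $k^2/d$ vertices of $D$ have more than $d$ neighbours in $A$.

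Choose $A'\subseteq A$ by keeping each vertex independently with probability $1/d$. Let $P$ consist of the vertices of $D$ with exactly one neighbour in $A'$. A vertex of $D$ with $j\le d$ neighbours in $A$ belongs to $P$ with probability
$$(j/d)(1-1/d)^{j-1}\ge1/(ed).$$
Hence some choice of $A'$ gives $|D|\le k^2/d+ed|P|$.

For every independent set $I\subseteq P$, the set $\{v\}\cup A'\cup I$ is an induced tree. Thus $|P|=O(k^2/\log k)$ by (AKS), and we take $d=\lceil\sqrt{\log k}\,\rceil$.

If $G$ is bipartite, then $P$ is independent, so $|P|<k$. Taking $d=\lceil\sqrt k\,\rceil$ gives $|D|=O(k^{3/2})$. Both claims follow because $(3R+1)k=O(k^{5/3})$. ∎

**Lemma 6.** If $F$ lies in a ball of radius $3R$, then for every positive integer $s$,
$$|N(F)|\le|F|+2s\kappa+\frac{2k|F|}{\sqrt s}.$$

*Proof.* We may assume $\emptyset\ne F\subseteq B(o,3R)$. Partition $N(F)$ into possibly empty sets $A_c\subseteq N(c)$, for $c\in F$. Fix a shortest path $P_c$ from $o$ to each $c\in F$.

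Since $P_c$ is a shortest path and $G$ is triangle-free, a vertex of $A_c\setminus P_c$ can be adjacent on $P_c$ only to $c$ and to the vertex two steps before $c$. Split $A_c\setminus P_c$ according to whether the second adjacency is present, and let $A_c'$ be the larger class. Then $|A_c'|\ge(|A_c|-1)/2$. Moreover, $P_c$ has an initial segment $P_c'$, ending at a vertex $e_c$, such that every vertex of $A_c'$ has $e_c$ as its unique neighbour on $P_c'$.

Let $W_c=P_c\cup N(P_c)\cup B(c,2)$, so $|W_c|\le\kappa$. Choose $c_1,\dots,c_s\in F$ independently and uniformly at random, and put
$$L_i=A'_{c_i}\setminus\bigcup_{j\ne i}W_{c_j}.$$
The sets $A_c'$ are disjoint, so $\mathbb E|A'_{c_i}\cap W_{c_j}|\le\kappa/|F|$ for $i\ne j$. We may therefore fix a choice with
$$\sum_i|L_i|\ge\frac s{|F|}\left(\frac{|N(F)|-|F|}2-s\kappa\right).\tag{1}$$

The graph $H=G[\bigcup_iP'_{c_i}]$ is connected. Each $L_i$ is disjoint from $H$, and each of its vertices has $e_{c_i}$ as its unique neighbour in $H$. Each $L_j\subseteq N(c_j)$ is independent, and $L_j\cup N(L_j)\subseteq W_{c_j}$. So the sets $L_i$ are pairwise disjoint and their union is independent.

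Give $u\in V(H)$ the weight $x(u)=\sum_{i:\,e_{c_i}=u}|L_i|$. At most $s$ weights are nonzero. By Lemma 3 and the Cauchy–Schwarz inequality, $H$ has an induced tree of weight at least $\sum_i|L_i|/\sqrt s$. Adding the corresponding sets $L_i$ as leaves gives an induced tree in $G$. Hence $\sum_i|L_i|\le k\sqrt s$, and (1) gives the result. ∎

## 5. An improved rooted bound

Fix a real number $\mu>0$ and a positive integer $\ell$, and define
$$\psi(x)=\tfrac14\,x\bigl(x+\min(x,\mu)\bigr)\qquad(x\ge0).$$
This increasing function equals $x^2/2$ for $x\le\mu$, and it is about $x^2/4$ when $x$ is much larger than $\mu$.

The next lemma builds on an idea from [5, 7]: discard a neighbour of the root when no component depends on it alone.

**Lemma 7.** Let $(v,U)$ be rooted, $K=\tau(v,U)$ and $A=N(v)\cap U$. There are rooted pairs $(a_j,U_j)$, with $a_j\in A$ and with pairwise disjoint sets $U_j\subseteq U\setminus A$, such that the numbers $x_j=\tau(a_j,U_j)$ satisfy
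$$\ell\le x_j\le K-1,\qquad |U|\le\ell^2|A|+\sum_j|U_j|,\qquad \sum_j\psi(x_j)\le\psi(K).$$

*Proof.* We may assume $U\neq\emptyset$. We maintain a set $A'\subseteq A$ and a *load* for each of its vertices. Initially $A'=A$, all loads are 0, and all components of $U\setminus A$ are *unused*.

While $A'\ne\emptyset$, pick $a\in A'$ of minimum load. Let $W$ be the union of the unused components whose only neighbour in $A'$ is $a$, and mark these components as used. The set $W$ may be empty.

* If $\tau(a,W)\ge\ell$, create a new pair $(a_j,U_j)=(a,W)$. Let $s_j$ be the current load of $a$, and increase that load to $s_j+x_j$.
* Otherwise, remove $a$ from $A'$ and discard $W\cup\{a\}$. By (P), this set has at most $1+\ell(\ell-1)/2\le\ell^2$ vertices.

Each step uses a component or removes a vertex, so the process ends. Every unused component always has a neighbour in $A'$, so all components are eventually used. This proves the bound on $|U|$. Gluing shows that $x_j\le K-1$, and also that

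$$\text{at all times, the loads of the vertices of $A'$ sum to at most $K$.}\tag{2}$$

The minimum load never decreases. For real $\theta\ge0$, let
$$J(\theta)=\{j:\ s_j\le\theta<s_j+x_j\}.$$
Suppose $J(\theta)\ne\emptyset$, and consider the step that creates its last pair. Up to and including that step, only vertices of load at most $\theta$ are picked. But once a pair $j\in J(\theta)$ has been created, the load of $a_j$ exceeds $\theta$. So the vertices $a_j$, for $j\in J(\theta)$, are distinct, and all belong to $A'$ just after that step. By (2),
$$\sum_{j\in J(\theta)}(s_j+x_j)\le K.\tag{3}$$

Let $a^*$ be the last vertex removed, and let $\Lambda\le K$ be its final load. Every other vertex had minimum load when it was removed, so its final load is at most $\Lambda$. Thus all the intervals $[s_j,s_j+x_j)$ lie in $[0,\Lambda)$, and those with $a_j=a^*$ partition $[0,\Lambda)$. For $\theta\in[0,\Lambda)$, let $j(\theta)$ be the index in $J(\theta)$ belonging to $a^*$.

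Define $h(u)=u$ for $0\le u\le\mu$, and $h(u)=\mu/2$ for $u>\mu$. Then $h(u)\le u$, and
$$\int_0^xh(u)\,du=\tfrac12x\min(x,\mu),\qquad 2\psi(x)=\int_0^x\bigl(x-u+h(u)\bigr)\,du .$$
Using (3), and using $h(\theta-s_j)\le\theta$ for $j\in J(\theta)\setminus\{j(\theta)\}$, we obtain
$$
\begin{aligned}
2\sum_j\psi(x_j)&=\int_0^\Lambda\sum_{j\in J(\theta)}\bigl(s_j+x_j-\theta+h(\theta-s_j)\bigr)\,d\theta\\
&\le\int_0^\Lambda\bigl(K-\theta+h(\theta-s_{j(\theta)})\bigr)\,d\theta\\
&=K\Lambda-\tfrac12\Lambda^2+\tfrac12\sum_{j:\,a_j=a^*}x_j\min(x_j,\mu)\\
&\le\tfrac12K^2+\tfrac12K\min(K,\mu)=2\psi(K).\qquad∎
\end{aligned}
$$

Let $Z$ be a block of a connected induced subgraph $G'$. Each component of $G'-Z$ has exactly one neighbour in $Z$. For $z\in Z$, let $D_z$ be the union of the components attached to $z$.

**Lemma 8.** Put $m=\mu^2/2$, and suppose that $|D_z|\le m$ for every $z\in Z$. Let $(v,U)$ be a rooted pair in $G'$ with $K=\tau(v,U)\ge\ell$. Suppose that $v\in Z$ or $|U|\le m$. Then there is $F\subseteq Z$ with
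$$|F|\le K|U|/m,\qquad |U|\le(1+1/\ell)\,\psi(K)+\ell^2|N(F)\cap U| .$$

*Proof.* We use induction on $|U|$. If $|U|\le m$, take $F=\emptyset$. Indeed, if $K\ge\mu$, then $\psi(K)\ge m$. If $K<\mu$, then (P) gives $|U|\le K(K+1)/2\le(1+1/\ell)\psi(K)$.

Now let $|U|>m$, so $v\in Z$. Apply Lemma 7. If $a_j\notin Z$, then $a_j\in D_v$. In that case the connected set $U_j\cup\{a_j\}$, which avoids $v$, lies in $D_v$, and so $|U_j|\le m$. Hence induction applies to every pair $(a_j,U_j)$ and gives a set $F_j$.

Put $F=\{v\}\cup\bigcup_jF_j$. Then
$$|F|\le1+(K-1)|U|/m\le K|U|/m .$$
The set $A=N(v)\cap U$ and the sets $N(F_j)\cap U_j$ are disjoint subsets of $N(F)\cap U$. Therefore
$$
\begin{aligned}
|U|&\le\ell^2|A|+\sum_j\Bigl((1+1/\ell)\psi(x_j)+\ell^2|N(F_j)\cap U_j|\Bigr)\\
&\le(1+1/\ell)\psi(K)+\ell^2|N(F)\cap U|.\qquad∎
\end{aligned}
$$

## 6. Proof of Theorem 1

The upper bounds are from [6]. For the lower bounds, put $\ell=\lfloor(\log k)^{1/26}\rfloor$ in general, and $\ell=\lfloor k^{1/39}\rfloor$ if $G$ is bipartite. In both cases, Lemma 5 gives
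$$\ell^{12}\kappa=O(k^2/\ell).\tag{4}$$
Take $G'$ from Lemma 4, and let $n'$ be its number of vertices. We claim that
$$n'\le k^2/4+O(k^2/\ell).\tag{5}$$
Since $n'\ge(1-k^{-1/3})n$, this gives $k\ge(2-O(1/\ell))\sqrt n$. As $k\ge\sqrt n$, both bounds in Theorem 1 follow.

To prove (5), we first record a consequence of (P).

> $(*)$ If some rooted pair $(v,U)$ has $|U|\ge n'/2-1$ and $\tau(v,U)\le k/2$, then $n'\le k^2/4+k/2+2$.

**Case 1: for some vertex $v$, every component of $G'-v$ has at most $n'/2$ vertices.**

Let the components be $C_i$, and put $\tau_i=\tau(v,C_i)$. Joining their trees at $v$ shows that $\sum_i\tau_i<k$. If some $\tau_i>k/2$, apply $(*)$ to the union of the other components. Otherwise (P) gives
$$n'-1\le\sum_i\tau_i(\tau_i+1)/2\le k^2/4+k/2 .$$

**Case 2: for every vertex $u$, the graph $G'-u$ has a component $C_u$ with more than $n'/2$ vertices.**

Choose $u$ with $|C_u|$ minimum. Let $Z$ be a block containing an edge from $u$ to $C_u$. Then $Z\setminus\{u\}\subseteq C_u$.

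We claim that $|D_z|\le n'/2$ for all $z\in Z$. This holds for $z=u$ because $D_u$ is disjoint from $C_u$. For $z\ne u$ we have $D_z\cup\{z\}\subseteq C_u$, so minimality rules out $C_z\subseteq D_z$. Since $D_z$ is a union of components of $G'-z$, it is disjoint from $C_z$, and the claim follows.

Choose $v\in Z$ with $|D_v|$ maximum, and put
$$y=\sqrt{2|D_v|},\qquad U=V(G')\setminus(D_v\cup\{v\}),\qquad K=\tau(v,U).$$
By (P), $\tau(v,D_v)\ge y-1/2$. Joining trees for $(v,D_v)$ and $(v,U)$ at $v$ gives
$$K\le k-y .$$
Since $|U|\ge n'/2-1$, we may assume by $(*)$ that $K>k/2$. Then $y<k/2$ and $K\ge\ell$.

Apply Lemma 8 with $\mu=y+k/\ell$. Its hypothesis holds because $|D_z|\le y^2/2\le\mu^2/2$ for all $z\in Z$. We have $|U|\le k^2/2$ by (P), and $m\ge k^2/(2\ell^2)$. So the resulting set $F\subseteq Z$ satisfies $|F|\le\ell^2k$.

The block $Z$ lies in a ball of radius $3R$. Lemma 6 with $s=\ell^{10}$, together with (4), gives
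$$\ell^2|N(F)|\le\ell^4k+2\ell^{12}\kappa+2k^2/\ell=O(k^2/\ell).$$
Also,
$$\psi(K)\le\tfrac14K(K+\mu)\le\tfrac14(k-y)(k+k/\ell).$$
Consequently,
$$
\begin{aligned}
n'=1+|D_v|+|U|&\le\frac{y^2}2+\frac{k(k-y)}4+O(k^2/\ell)\\
&=\frac{k^2}4-\frac{y(k-2y)}4+O(k^2/\ell).
\end{aligned}
$$
As $0\le y<k/2$, this proves (5) and Theorem 1. ∎

## 7. Proof of Theorem 2

Fix $r\ge4$ and put $q=r-2\ge2$. Constants in this section may depend on $r$.

We recall the construction from [3] that gives the upper bound. Take a tree with $n$ edges, maximum degree at most $r-1$ and radius at most $\log_qn+O(1)$. Its line graph is connected and $K_r$-free. The induced trees of the line graph correspond to paths in the tree, so they have at most $2\log_qn+O(1)$ vertices.

For the lower bound, we begin with a rooted estimate.

**Lemma 9.** There is a constant $c\ge1$ such that $|U|\le c\,q^{\tau(v,U)}$ for every rooted pair in a $K_r$-free graph.

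*Proof.* Let $f(K)$ be the supremum of $|U|$ over such pairs with $\tau(v,U)\le K$. Then $f(0)=0$. Let $K\ge1$, consider such a pair, and put $A=N(v)\cap U$.

The set $A$ is $K_{r-1}$-free and has no independent set of size $K+1$. So $|A|\le(K+1)^q$ by (ES). Each vertex of $A$ has neighbours in at most $K$ components of $U\setminus A$. Each component has at most $f(K-1)$ vertices.

Call a component *big* if it has more than $f(\lfloor K/2\rfloor)$ vertices. If $a\in A$ has a neighbour in a big component $C$, then $\tau(a,C)>K/2$. By gluing, no vertex of $A$ has neighbours in two big components.

Choose a neighbour in $A$ for each big component. These vertices are distinct and, again by gluing, pairwise adjacent. Together with $v$ they form a clique, so there are at most $q$ big components. Hence
$$f(K)\le q\,f(K-1)+(K+1)^{q+1}\bigl(1+f(\lfloor K/2\rfloor)\bigr).$$
In particular, $f$ is finite. Putting $g(K)=\max\{1,\max_{j\le K}f(j)q^{-j}\}$, we get
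$$g(K)\le g(K-1)\bigl(1+2(K+1)^{q+1}q^{-K/2}\bigr).$$
The product of these factors converges, so $g$ is bounded. ∎

Let $G$ be a connected $K_r$-free graph on $n$ vertices, and let $k=t(G)$. We must show that $n=O(q^{k/2})$. Put
$$\sigma=k^q+c\,k^{q+1}q^{k/3},\qquad M=2cr^2 .$$
Since $k\sigma=O(q^{k/2})$, we may assume that $n\ge4k\sigma$.

**Claim.** Let $(v,Y)$ be rooted and $A=N(v)\cap Y$. Call a component of $Y\setminus A$ *large* if it has more than $cq^{k/3}$ vertices. There are at most $r^2$ large components, and they cover all but at most $\sigma$ vertices of $Y$.

*Proof.* By (ES), $|A|\le k^q$. Each vertex of $A$ has neighbours in at most $k$ components. This gives the second assertion.

By Lemma 9, $\tau(a,C)>k/3$ whenever $a\in A$ has a neighbour in a large component $C$. So each $a\in A$ has neighbours in at most two large components.

Take a minimal set $A'\subseteq A$ containing a neighbour of every large component. Each $a\in A'$ is the only neighbour in $A'$ of some large component. By gluing, $A'$ has no independent set of size 3. Thus $|A'|\le\binom r2$ by (ES), and there are at most $2|A'|\le r^2$ large components. ∎

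Call a triple $(T,v,Y)$ *good* if:

* $T$ is an induced tree, and $Y$ is a connected set disjoint from $T$;
* $v$ is the unique vertex of $T$ with a neighbour in $Y$;
* $n-|Y|\le Mq^{|T|}+\sigma|T|$.

If $v$ is not a cut vertex, then $(\{v\},v,V(G)\setminus\{v\})$ is good. Among good triples with $|Y|>n/2$, choose one with $|Y|$ minimum, and apply the Claim to $(v,Y)$.

Let $Y'$ be a largest large component, and let $\lambda$ be the total size of the other large components. Then
$$|Y'|\ge\frac{n/2-\sigma}{r^2}\ge\frac n{4r^2},\qquad n-|Y'|\le Mq^{|T|}+\lambda+\sigma(|T|+1).\tag{6}$$
We now construct a good triple $(T',v',Y')$.

*Suppose $\lambda\le Mq^{|T|}$.* Choose $v'\in A$ with a neighbour in $Y'$, and put $T'=T\cup\{v'\}$. Since $q\ge2$, the triple is good by (6).

*Suppose $\lambda>Mq^{|T|}$.* There is a large component $X\ne Y'$ with $|X|\ge\lambda/r^2$. Take a shortest path in $G$ from $X$ to $Y'$, with interior vertices $p_1,\dots,p_j$. There are no edges between $X$ and $Y'$, so $j\ge1$. Among the interior vertices, only $p_1$ has a neighbour in $X$, and only $p_j$ has a neighbour in $Y'$.

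Let $T'$ consist of a largest tree for $(p_1,X)$ together with $p_2,\dots,p_j$, and put $v'=p_j$. By Lemma 9,
$$Mq^{|T'|}\ge M|X|/c\ge2\lambda>Mq^{|T|}+\lambda .$$
In particular $|T'|\ge|T|+1$, and the triple is good by (6).

In both cases $|Y'|<|Y|$, so minimality gives $|Y'|\le n/2$. Since the new triple is good,
$$Mq^{|T'|}\ge n/2-\sigma k\ge n/4 .$$
Joining $T'$ to a largest tree for $(v',Y')$ shows that $k\ge|T'|+\tau(v',Y')$. By Lemma 9 and (6),
$$q^k\ge q^{|T'|}\,q^{\tau(v',Y')}\ge\frac n{4M}\cdot\frac n{4cr^2}.$$
Hence $k\ge2\log_qn-O_r(1)$, which proves Theorem 2. ∎
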